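# Irreducible fusion realizable modules for primes at least 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge 5$ be a prime and let $\mathcal F$ be a saturated fusion system on a $p$-group $S$. Suppose that $A$ is a self-centralizing, weakly closed, elementary abelian subgroup of $S$ which is not normal in $\mathcal F$. Assuming only that $\mathrm{Aut}_{\mathcal F}(A)$ is irreducible on $A$, we determine the groups and modules which arise. Apart from minimally active modules for groups with Sylow $p$-subgroups of order $p$, they are built from abelian unipotent radicals, basic modules for $\mathrm{SL}_2(q)$, and three kinds of reflection module. All of these occur.

## 1. Introduction

Let $p$ be a prime and let $\mathcal F$ be a saturated fusion system on a finite $p$-group $S$. A subgroup of $S$ is *weakly closed* if it has no $\mathcal F$-conjugate other than itself. Weakly closed abelian subgroups govern many of the known simple fusion systems. They appear as unipotent radicals in groups of Lie type in characteristic $p$, as tori in other characteristics, and as the large abelian subgroups in several exotic families. The following notion is due to Oliver [Ol].

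**Definition 1.1.** Suppose that $A$ is a finite abelian $p$-group and $\Gamma\le \mathrm{Aut}(A)$. The pair $(\Gamma,A)$ is *fusion realizable* if there is a saturated fusion system $\mathcal F$ on a $p$-group $S\ge A$ such that $C_S(A)=A$, $\mathrm{Aut}_{\mathcal F}(A)=\Gamma$, and $A$ is not normal in $\mathcal F$.

The problem is to find these pairs. Suppose that $A$ is elementary abelian. If $A$ is not weakly closed, then it is a failure of factorization module [Ol, Proposition 2.2(a)], and such modules are classified in [MS1]. The substance of the problem is therefore the weakly closed case.

Oliver showed that some element of order $p$ in $\Gamma$ has at most $m_p(\Gamma)$ non-trivial Jordan blocks on $A$, and he settled the problem for the Mathieu groups. Groups with Sylow $p$-subgroups of order $p$ were treated by Craven, Oliver and Semeraro [COS]. Recently Grazian, Lynd, Parker, Semeraro and van Beek [GLPSB] found the composition factors of the modules satisfying Oliver's condition when $\Gamma$ has a strongly $p$-embedded subgroup and $p$-rank at least $2$. This prepares for their announced classification, with Oliver, of the systems in which $A$ is essential. Each of these works prescribes the structure of $\Gamma$ in advance. In this article we treat all irreducible groups $\Gamma$, for $p\ge5$.

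We first describe some modules. For a power $q$ of $p$, let $V_i(q)$ be the $i$th symmetric power of the natural $\mathrm{SL}_2(q)$-module. For $e$ dividing $p-1$, let $G(e,e,n)'$ be the group of monomial $n\times n$ matrices over $\mathbb F_p$ which induce even permutations, have determinant $1$, and have $e$th roots of unity as their non-zero entries. The *heart* of the permutation module for $\mathrm{Alt}(n)$ is its non-trivial composition factor. Modules are regarded as $\mathbb F_p$-modules, and a group is identified with its image on the module.

**Theorem 1.2.** *Suppose that $p\ge5$, $\mathcal F$ is a saturated fusion system on $S$, and $A$ is a weakly closed elementary abelian subgroup with $C_S(A)=A$ which is not normal in $\mathcal F$. Assume that $\Gamma:=\mathrm{Aut}_{\mathcal F}(A)$ is irreducible on $A$.*

*Then $\Gamma$ has a normal subgroup $X_1\times\dots\times X_r$, whose factors it permutes transitively, such that $A=[A,X_1]\oplus\dots\oplus[A,X_r]$. The group $X:=X_1$ is irreducible on $V:=[A,X]$, and one of the following holds, where $q$ is a power of $p$.*

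*(i) $(X,V)$ is one of:*

- *(a) $\mathrm{SL}_n(q)$ on its natural module, $n\ge2$;*
- *(b) $\mathrm{SL}_m(q)\circ\mathrm{SL}_n(q)$ on the tensor product of the natural modules, $m,n\ge2$;*
- *(c) $\mathrm{SL}_n(q)$ on the symmetric square ($n\ge2$) or exterior square ($n\ge5$) of its natural module;*
- *(d) $\mathrm{SL}_n(q^2)$ on the Hermitian $n\times n$ matrices, $n\ge2$;*
- *(e) $\Omega_n^\epsilon(q)$ on its natural module, $n\ge5$;*
- *(f) $\mathrm{Spin}_{10}^+(q)$ on a half-spin module; or*
- *(g) $E_6(q)$ on a $27$-dimensional module.*

*(ii) $(X,V)$ is $\mathrm{SL}_2(q)$ on $V_i(q)$, with $3\le i\le p-1$.*

*(iii) $X=G(e,e,n)'$ and $V=\mathbb F_p^n$, with $n\ge2p$ and $1<e\mid p-1$.*

*(iv) $X=\mathrm{Alt}(n)$ with $n\ge 2p$, and $V$ is the heart.*

*(v) $p=5$, $X=W(E_8)'\cong2\cdot\Omega_8^+(2)$ and $\dim V=8$.*

*(vi) A Sylow $p$-subgroup of $X$ has order $p$, and its generators have exactly one non-trivial Jordan block on $V$.*

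*Conversely, every pair in (i)–(v) occurs with $A=V$ and $X=O^{p'}(\Gamma)$.*

The modules in (vi) are the minimally active modules studied in [COS]. Realizations of the other pairs are displayed in Appendix A. Those in (ii) come from the systems of Clelland and Parker [CP], and the rest come from finite groups. So, outside (vi), exotic systems contribute no pairs $(X,V)$ beyond those found by Clelland and Parker.

The following consequence does not assume weak closure.

**Corollary 1.3.** *Suppose that $p\ge5$ and that $(\Gamma,A)$ is fusion realizable, with $A$ elementary abelian. Assume that $X:=O^{p'}(\Gamma)$ is quasisimple, has order divisible by $p^2$, and is irreducible on $A$. Then $(X,A)$ appears in (i), (ii), (iv) or (v) of Theorem 1.2, or $A$ is a natural module for $\mathrm{Sp}_{2n}(q)$ or $\mathrm{SU}_n(q)$, or a spin module for $\mathrm{Spin}_7(q)$. In particular, $X/Z(X)$ is not sporadic.*

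The Jordan block condition alone is too weak to give Theorem 1.2. Our main tool replaces it by an exact description of a $p$-subgroup of $\Gamma$ and of a torus acting on that subgroup.

**Theorem 1.4.** *Let $p$, $\mathcal F$, $A$ and $\Gamma$ be as in Theorem 1.2, without the assumption of irreducibility. Then there are a finite field $K$ of characteristic $p$, an injective homomorphism $h\colon K^\times\to\Gamma$ with image $H$, an $H$-invariant elementary abelian $p$-subgroup $U\le\Gamma$, and $UH$-submodules $A_0<A_1<\dots<A_\ell=A$ with $2\le\ell\le p$, such that the following hold.*

*(i) $UH$ centralizes $A_0$, and $A_i/A_{i-1}=C_{A/A_{i-1}}(U)$ for $i\ge1$.*

*(ii) $U$ and $A_i/A_{i-1}$ are $K$-spaces, on which $h(\lambda)$ acts as $\lambda^{-1}$ and $\lambda^i$ respectively.*

*(iii) For $i\ge2$, the space $A_i/A_{i-1}$ has dimension $1$, and commutation induces a $K$-isomorphism $A_i/A_{i-1}\otimes_KU\to A_{i-1}/A_{i-2}$.*

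*In particular, $\dim_KU=1$ or $\ell=2$.*

**Remark 1.5.** We determine the modules, and not the fusion systems which realize them. We do not treat $p\le3$, where further examples occur [Ol]. Nor do we decide, in general, whether the three extra families in Corollary 1.3 can be realized by a subgroup which is not weakly closed.

Several of our methods have precedents. The extremal choice in Section 3 follows Oliver [Ol, §2], who credits Goldschmidt and O'Nan. The group $\mathrm{SL}_2(K)$ which it produces is modelled on the asymmetric case of the local structure theorem of Meierfrankenfeld, Stellmacher and Stroth [MSS]. When $|S:A|=p$ this configuration appears in [COS], and when $\ell=2$ the action of $U$ is of the kind studied in [MS2]. Bounding dimensions through generation by conjugates is the method of [GS] and [GLPSB]. Section 7 overlaps with Craven's classification [Cr] of irreducible groups containing an element with one non-trivial Jordan block, although the torus $H$ allows a short direct argument. Theorem 1.2 depends on the classification of the finite simple groups.

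Section 2 collects the results which we quote, and Section 3 proves Theorem 1.4. Section 4 divides the proof of Theorem 1.2 into four cases, settles one, and reduces two more to groups of Lie type in characteristic $p$. Sections 5, 6 and 7 complete the three outstanding cases.

**Notation.** We follow [AKO] for fusion systems and [GLS] for simple groups. Modules are written additively, $[V,x;j]$ is the $j$-fold commutator, and $J_d$ is a unipotent Jordan block of size $d$. From now on $p\ge5$. We write $\mathcal L$ for the class of non-trivial central products of quasisimple groups of Lie type in characteristic $p$. These groups have Schur multipliers and outer diagonal automorphism groups of order prime to $p$.

## 2. Quadratic action, generation and small representations

**Proposition 2.1.** *Suppose that $G\ne1$ is a finite group with $O_p(G)=1$, generated by elements which act quadratically on a faithful $\mathbb F_pG$-module. Then $G\in\mathcal L$.*

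*Proof.* For irreducible modules this is Thompson's theorem on quadratic pairs [Th]; see also [Ch]. In general, $G$ is a subdirect product of the groups induced on the composition factors. So $G/Z(G)$ is a direct product of simple groups of Lie type in characteristic $p$. As $Z(G)$ is a $p'$-group and $G=O^{p'}(G)$, the group $G$ is perfect. ∎

An *offender* on a faithful module $V$ is an elementary abelian $p$-subgroup $R\neq1$ with $|V/C_V(R)|\le|R|$.

**Proposition 2.2** ([MS1]). *Suppose that $X$ is quasisimple and has an offender on a faithful irreducible $\mathbb F_pX$-module $V$. Then $V$ is a natural module for a linear, symplectic, unitary or orthogonal group, the exterior square of a natural $\mathrm{SL}_n(q)$-module, a spin module for $\mathrm{Spin}_7(q)$, or a half-spin module for $\mathrm{Spin}_{10}^+(q)$. In each case the defining characteristic is $p$.*

**Proposition 2.3** ([Su], [TZ]; see also [Cr]). *Let $\mathbf G$ be a simple algebraic group in characteristic $p$. Suppose that an element $u$ of order $p$ has exactly one non-trivial Jordan block on a $p$-restricted irreducible module $W$. Up to graph automorphisms and the isomorphisms $A_3=D_3$, $B_2=C_2$, one of the following holds:*

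*(i) $\mathbf G$ has type $A_1$, or $\mathbf G$ is classical and $W$ is its natural module;*

*(ii) $u$ is regular, and $W$ is the symmetric square of the natural module for $A_2$, the spin module for $B_3$, or the $7$-dimensional module for $G_2$.*

**Lemma 2.4** ([HH]). *Let $u$ have order $p$ in a finite linear group in characteristic $p$. If $u$ acts non-trivially on a $p'$-subgroup, then $u$ has a Jordan block of size at least $p-1$. Suppose that $u$ normalizes an absolutely irreducible $p'$-subgroup $Y$ which is extraspecial modulo scalars, and is fixed-point-free on $Y/Z(Y)$. Then all blocks of $u$ have size $p$, except for one of size $1$ or $p-1$.*

For an automorphism $x$ of prime order of a simple group $Y$, let $\alpha(x)$ be the least number of $Y$-conjugates of $x$ which generate a subgroup containing $Y$.

**Proposition 2.5** ([GS], [DPZ]).

*(i) If $Y$ is classical of dimension $n$, then $\alpha(x)\le n+1$ when $n\ge5$, and $\alpha(x)\le7$ when $n\le4$.*

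*(ii) If $Y$ is exceptional of untwisted rank $l$, then $\alpha(x)\le l+4$.*

*(iii) If $Y=\mathrm{Alt}(n)$, $n\ge7$ and $x$ is not a transposition, then $\alpha(x)\le n/2$.*

*(iv) If $Y$ is sporadic and $x$ has order at least $5$, then $\alpha(x)=2$, except that $\alpha(x)\le3$ for the Monster.*

Consequently, if $x\in\mathrm{GL}(V)$ induces an automorphism of prime order on a quasisimple subgroup $Y$, then
$$\dim[V,Y]\le\alpha(x)\dim[V,x].\tag{2.1}$$

Let $X\in\mathcal L$. By restriction of scalars, $X$ is a central quotient of $\mathbf G^F$, where $\mathbf G$ is a simply connected semisimple group defined over $\mathbb F_p$ with Frobenius map $F$. Automorphisms of $X$ extend to algebraic automorphisms of $\mathbf G$ commuting with $F$. By Steinberg's theorem, the irreducible $\overline{\mathbb F}_pX$-modules are restrictions of $p$-restricted $\mathbf G$-modules.

**Lemma 2.6.** *Let $X\in\mathcal L$.*

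*(i) If $U=O_p(N_X(U))$, then $N_X(U)$ is a parabolic subgroup.*

*(ii) If $H$ is a cyclic $p'$-group acting on $X$, then $O^{p'}(C_X(H))$ is trivial or lies in $\mathcal L$.*

*Proof.* Part (i) is the Borel–Tits theorem [GLS, §3.1]. Part (ii) holds because $C_{\mathbf G}(H)$ is connected and reductive [St, Theorem 8.1]. ∎

## 3. The local configuration and the proof of Theorem 1.4

In this section we assume the hypothesis of Theorem 1.4. Let $N$ be a model for $N_{\mathcal F}(A)$ [AKO, Theorem III.5.10]. Thus $S\in\mathrm{Syl}_p(N)$, $C_N(A)=A$ and $\overline N:=N/A=\Gamma$. Let $\mathcal B$ be the set of subgroups $P\le S$ such that $\mathrm{Aut}_{\mathcal F}(P)$ does not normalize $P\cap A$.

**Lemma 3.1.** *The set $\mathcal B$ is non-empty. Choose $B\in\mathcal B$ with $|B\cap A|$ maximal. Then every morphism of $\mathcal F$ whose domain $P$ satisfies $|P\cap A|>|B\cap A|$ is induced by an element of $N$.*

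*Proof.* Let $E\notin\mathcal B$ be essential. The group $N_A(E)$ centralizes $E\cap A$ and $E/(E\cap A)$, so $\mathrm{Aut}_A(E)\le O_p(\mathrm{Aut}_{\mathcal F}(E))=\mathrm{Inn}(E)$. As $E$ is centric, $N_A(E)\le E$, and so $A\le E$. By weak closure, $\mathrm{Aut}_{\mathcal F}(E)$ normalizes $A$. Since $A$ is not normal in $\mathcal F$, the Alperin–Goldschmidt theorem gives $\mathcal B\neq\emptyset$.

Now write the given morphism as a composite of restrictions of automorphisms of $S$ and of essential subgroups. The first of these subgroups contains $P$, so does not lie in $\mathcal B$. The first automorphism therefore lies in $N_{\mathcal F}(A)$ and preserves the order of the intersection with $A$. The result follows by induction. ∎

**Notation 3.2.** Choose $B\in\mathcal B$ with $|B\cap A|$ maximal and, subject to this, with $|B|$ minimal. Set $A_1:=B\cap A$ and $A_2:=N_A(B)$. As $A\not\le B$, we have $A_1<A_2$. So Lemma 3.1 applies to morphisms defined on $N_S(B)$, and we may assume that $B$ is fully normalized.

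Put $S_0:=N_S(B)$ and $P:=BC_S(B)$. The normalizer of $P$ in $N_{\mathcal F}(B)$ is a constrained saturated fusion system on $S_0$. Let $M$ be its model. By the extension axiom, $\mathrm{Aut}_M(B)=\mathrm{Aut}_{\mathcal F}(B)$. Set
$$Q:=O_p(M),\qquad L:=\langle A_2^M\rangle,\qquad M_1:=N_M(A_1).$$
Note that $S_0\le M_1<M$.

**Lemma 3.3.** *The following hold.*

*(i) $A\cap Q=A_1$ and $[Q,L]\le B$.*

*(ii) If $g\in M$ and $A_2^g\cap M_1\not\le Q$, then $g\in M_1$. Moreover, $M_1=N_M(A_2)$.*

*(iii) If $g\in M\setminus M_1$, then $B=A_1A_1^g$.*

*(iv) $L/B$ is a non-trivial quotient of $\mathrm{SL}_2(q)$ or $\mathrm{SU}_3(q)$, for some power $q$ of $p$, and $A_2B/B$ is the centre of a Sylow $p$-subgroup.*

*Proof.* If $A\cap Q>A_1$, then Lemma 3.1 shows that $M$ normalizes $A\cap Q$, and hence $A_1$. This is false. So $[Q,A_2]\le A_1\le B$, and (i) follows.

Suppose that $a\in A_2\setminus A_1$ and $a^g\in S_0$. Lemma 3.1, applied to conjugation by $g$ on $Q\langle a\rangle$, gives $A_1^g=A_1$ and $a^g\in A_2$. Sylow's theorem in $M_1$ now gives the first assertion of (ii). As $A_2$ centralizes $A_1$ and $Q/A_1$, we have $A_2\le O_p(M_1)\le S_0$. Hence $M_1$ normalizes $A_2$. Conversely, $N_M(A_2)$ normalizes $A_2\cap Q=A_1$.

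For (iii), the group $\langle A_2,A_2^g\rangle$ normalizes $A_1A_1^g$, because $[Q,A_2]\le A_1$ and $[Q,A_2^g]\le A_1^g$. By (ii) it does not normalize $A_1$. So $A_1A_1^g\in\mathcal B$, and minimality gives $B=A_1A_1^g$. In particular, $B\le L$.

Set $\widetilde M:=M/Q$. This group is faithful on $Q/\Phi(Q)$, and $\widetilde A_2$ acts quadratically. So $\widetilde L\in\mathcal L$ by Proposition 2.1. Let $T:=\widetilde S_0\cap\widetilde L$. By (ii), $\widetilde M_1$ contains every element which conjugates a non-trivial element of $\widetilde A_2$ into $T$. In particular it contains $N_{\widetilde M}(T)$. The Frattini argument now gives $\widetilde L\not\le\widetilde M_1$ and $\widetilde L=\langle\widetilde A_2^{\widetilde L}\rangle$.

Being normal in a Borel subgroup, $\widetilde A_2$ meets $Z(T\cap Y)$ non-trivially for some component $Y$. Any other component lies in $\widetilde M_1$, so normalizes $\widetilde A_2$, and therefore centralizes it. Hence $\widetilde L=Y$. If $Y$ has rank at least $2$, every simple reflection conjugates $Z(T)$ into $T$, and then $Y\le\widetilde M_1$. So $Y$ has rank $1$. The only non-trivial abelian normal $p$-subgroup of its Borel subgroup is $Z(T)$, so $\widetilde A_2=Z(T)$.

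Finally, $(L\cap Q)/B$ is central in $L/B$, and $Y$ has Schur multiplier of order prime to $p$. Hence $L/B=(L/B)'\times(L\cap Q)/B$. Since $A_2B/B\cong\widetilde A_2$ is equal to its commutator with $L\cap M_1$, it lies in $(L/B)'$. Thus $L\cap Q=B$. ∎

Fix $g\in L\setminus M_1$. Set $K:=\mathbb F_q$, $D:=A_1^g$, $A_0:=A_1\cap D$ and $L_0:=\langle A_2,A_2^g\rangle$. Then $A_0\le Z(L_0)$ and $B/A_0=A_1/A_0\times D/A_0$.

**Lemma 3.4.** *We have $L_0/B\cong\mathrm{SL}_2(K)$, and $B/A_0$ is a direct sum of $k\ge1$ natural modules, in which $A_1/A_0$ and $D/A_0$ are the fixed spaces of $A_2$ and $A_2^g$. If $k=1$ or $B$ is non-abelian, then $L=L_0$.*

*Proof.* By Lemma 3.3, $L_0/B$ is a quotient of $\mathrm{SL}_2(K)$, with root elements $x_+(\kappa)\in A_2B/B$ and $x_-(\kappa)\in A_2^gB/B$. These act on $B/A_0$ as $1+\beta_\pm(\kappa)$. Here $\beta_+(\kappa)\colon D/A_0\to A_1/A_0$ and $\beta_-(\kappa)\colon A_1/A_0\to D/A_0$ are additive in $\kappa$.

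By Lemma 3.3(ii), the element $n(\kappa)=x_+(\kappa)x_-(-\kappa^{-1})x_+(\kappa)$ interchanges $A_1$ and $D$. This forces $\beta_-(\kappa^{-1})=\beta_+(\kappa)^{-1}$. Then $n(1)^{-1}n(\kappa)$ acts on $A_1/A_0$ as $\beta_+(1)^{-1}\beta_+(\kappa)$. This expression is therefore both additive and multiplicative in $\kappa$, which proves the first assertion.

Suppose that $L/B$ is unitary. If $k=1$, then $|B/C_B(A_2)|\le q$. But $L/B$ is generated by three conjugates of $A_2B/B$, and its non-trivial irreducible modules have order at least $q^6$ [GLPSB, Proposition 2.8 and Table 1]. This is a contradiction. If $B$ is non-abelian, then the involution of $L_0/B$ inverts $B/Z(B)$. So it is a central involution in a quotient of $\mathrm{SU}_3(q)$, again a contradiction. ∎

*Proof of Theorem 1.4.* Lift the diagonal torus of $L_0/B$ to a subgroup $H_0\le L_0$ of order $q-1$. By Lemma 3.3(ii), it normalizes $A_1$, $A_2$ and $D$. It centralizes $A_0$, and the element with parameter $\lambda$ acts as $\lambda^{-1}$, $\lambda$ and $\lambda^2$ on $D/A_0$, $A_1/A_0$ and $A_2/A_1$ respectively.

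We have $C_A(D)\le C_{A_2}(D)\le A_1$. So a $p'$-element of $C_N(B)$ centralizes $D$ and $C_A(D)$, and is trivial by Thompson's $A\times B$-lemma. Thus $C_N(B)$ is a $p$-group. By Lemma 3.1, a generator of $H_0$ acts on $PA_2$ in the same way as some $p'$-element of $N$. This element has order $q-1$. We let $H=\{h(\lambda)\}$ be the group it generates, and identify $H$ with its image in $\Gamma$.

Set $U:=\overline D\cong D/A_0$, so that $\dim_KU=k$. We have $A_2=\{a\in A:[a,D]\le A_1\}$. Lemma 3.4 therefore gives the required properties of $A_0$, $A_1$ and $A_2$. For $i\ge2$, define $A_{i+1}$ by $A_{i+1}/A_i=C_{A/A_i}(U)$. We use the following evident fact.

> $(*)$ If $\phi\colon U\to K$ satisfies $\phi(u)u'=\phi(u')u$ for all $u,u'\in U$, then $\phi$ is $K$-linear, and $\phi=0$ if $k\ge2$.

Suppose that the assertions hold up to $A_i$, with $i\ge2$, and that $A_i<A$. For $a\in A_{i+1}$ we have $[a,u,u']=[a,u',u]$. So $(*)$ applies to the map $u\mapsto[a,u]+A_{i-1}$. It follows that $k=1$, and that $A_{i+1}/A_i$ embeds in $\mathrm{Hom}_K(U,A_i/A_{i-1})\cong K$, on which $h(\lambda)$ acts as $\lambda^{i+1}$.

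If $a\notin A_i$ and $u\ne1$, then $[a,u;i]\ne0$, so $i+1\le p$. For $j\le p$ the $j$th powers generate $K$ as a field, since for $q>p$ there are at least $(q-1)/p>\sqrt q-1$ of them. Hence the embedding is onto. This completes the induction. ∎

We keep this notation, and set $t:=h(-1)$. Note that $B$ is abelian if and only if $[A_1,U]=0$. For an integer $j$, let $K(j)$ be the $\mathbb F_pH$-module $K$ on which $h(\lambda)$ acts as $\lambda^j$. We say that its constituents have *weight* $j$. Weights are defined modulo $q-1$ and up to multiplication by powers of $p$. We write $A=A_0\oplus A(1)\oplus\dots\oplus A(\ell)$, where $A(i)$ is an $H$-invariant complement to $A_{i-1}$ in $A_i$.

**Lemma 3.5.** *The following hold.*

*(i) $[A_2,U]\cap A_0=[A_1,U]$.*

*(ii) For $i\ge1$, $A_i$ is invariant under $N_\Gamma(U)$ and under every $U$-endomorphism of $A$.*

*(iii) If $k=1$, then $[A,u;\ell]=[A_1,U]$ for all $u\in U^\#$. Moreover, $N_\Gamma(U)$ acts $K$-semilinearly on $U$ and on $A/A_{\ell-1}$.*

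*Proof.* The element $t$ inverts $[A_2,U]/[A_1,U]$ and centralizes $A_0$. This gives (i).

If $k\ge2$, then $A_1=[A,U]+C_A(U)$. If $k=1$, then $H$ is irreducible on $A_1/A_0$, so $C_A(U)$ is $A_0$ or $A_1$. This gives (ii).

Let $k=1$. As $H$ centralizes $A_0$, the commutator map $A_1/A_0\times U\to A_0$ satisfies $[\lambda a,\lambda^{-1}u]=[a,u]$. Hence $[A,u;\ell]=[A_1,u]=[A_1,U]$.

By (i) and (ii), $N_\Gamma(U)$ preserves the commutator map defined on $A/A_{\ell-1}\times U$. Here we use $[A_2,U]/[A_1,U]$ as the target when $\ell=2$. This map is a copy of multiplication in $K$. Additive bijections $\rho_1,\rho_2,\rho_3$ of $K$ satisfying $\rho_1(x)\rho_2(y)=\rho_3(xy)$ are semilinear, so (iii) follows. ∎

The next result is the remaining information that we need from $\mathcal F$.

**Proposition 3.6.** *Let $R$ be a $p$-subgroup of $N_\Gamma(U)$ with $R=[R,H]$.*

*(i) If $k\ge2$ and $[A_1,U]\ne0$, then $UH\trianglelefteq N_\Gamma(U)$ and $R\le U$.*

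*(ii) If $k=1$, then $R$ centralizes $U$, and there is an $H$-equivariant homomorphism $c\colon R\to K(\ell+1)$ such that $R\le U$ whenever $c=0$. We have $c=0$ if $\ell=p$, and also if some element of $C_\Gamma(UR)$ acts on $A/A_{\ell-1}$ as a scalar other than $1$.*

*Proof.* In both cases $L=L_0$. Let $J:=N_N(B)$. We first show that $UH\trianglelefteq\overline J$.

Since $S_0\in\mathrm{Syl}_p(J)$ and $C_N(B)$ is a $p$-group, we have $C_N(B)=C_S(B)$. Hence $P\trianglelefteq J$, $C_J(P)=Z(P)$ and $\mathrm{Aut}_J(P)\le\mathrm{Aut}_{M_1}(P)$. Now $BA_2H_0=L\cap M_1$ is normal in $M_1$. It follows that $BA_2HZ(P)\trianglelefteq J$. By Lemma 3.3(i), $[Z(P),H]\le B$. So the image of this group in $\overline J/U$ is the direct product of $H$ and a $p$-group, and the claim follows. In particular, if $R\le\overline J$, then $R=[R,H]\le R\cap UH\le U$.

Write $D=A_0\times D_0$ with $D_0=[D,H]$, and identify $D_0$ with $U$. Let $x\in N$ with $\overline x\in N_\Gamma(U)$. Then $B^x=A_1D_0^x$, and $D_0^x$ is an elementary abelian complement to $A$ in $AB$. So $D_0^x=\{u\theta(u):u\in U\}$ for a map $\theta\colon U\to A$ satisfying $[\theta(u),u']=[\theta(u'),u]$. If $k\ge2$, then $(*)$ gives $\theta(U)\le A_1$, and so $x\in J$. This proves (i).

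Let $k=1$. If $\theta(U)\le A_i$ with $i\ge2$, then $\theta$ is $K$-linear modulo $A_{i-1}$, by $(*)$. If also $i<\ell$, this linear map is $u\mapsto[u,a]$ for some $a\in A_{i+1}$, and replacing $x$ by $xa^{-1}$ lowers $i$. Hence $\overline x\in\overline J$ whenever $\theta(U)\le A_{\ell-1}$.

By Lemma 3.5(iii), $R=[R,H]$ acts $K$-linearly, and hence trivially, on $U$ and on $A/A_{\ell-1}$. Consider the abelian group $W:=AB/A_{\ell-1}$, which is an extension of $A/A_{\ell-1}$ by $U$. The action of $R$ on $W$ defines a homomorphism
$$c\colon R\to\mathrm{Hom}_K(U,A/A_{\ell-1})\cong K(\ell+1),$$
where $c(\overline x)$ is $\theta$ taken modulo $A_{\ell-1}$. If $c=0$, then $R\le\overline J$, and so $R\le U$.

If $\ell=p$, then $(u\theta(u))^p=1$ gives $[\theta(u),u;p-1]=0$. Thus $\theta(u)\in A_{\ell-1}$ and $c=0$. Finally, if $z$ is an element as in the statement, then $C_W(z)$ is an $R$-invariant complement to $A/A_{\ell-1}$ in $W$. Again $c=0$. ∎

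## 4. Reductions for Theorem 1.2

From now on $\Gamma$ is irreducible on $A$.

**Lemma 4.1.** *If $A=A'\oplus A''$ as a $U$-module, then $U$ centralizes $A'$ or $A''$.*

*Proof.* By Lemma 3.5(ii), the two projections preserve $A_1$, $A_2$ and $[A_1,U]$. Suppose that $a'\in A'$ and $a''\in A''$ both lie in $A_2\setminus A_1$. For $u\in U^\#$ there is $u'\in U$ with
$$[a',u]-[a'',u']\in[A_2,U]\cap A_0=[A_1,U].$$
Projecting to $A'$ gives $[a',u]\in A_0$, which is false.

So we may assume that $A''\cap A_2\le A_1$. As $A_2/A_1=C_{A/A_1}(U)$, this forces $A''\le A_1$. Then $A_1=[A_2,U]+A_0\le A'+A_0$. Hence $[A'',U]\le[A_1,U]\le A'$, and so $[A'',U]=0$. ∎

**Notation 4.2.** Write $A=V_1\oplus\dots\oplus V_r$ as a sum of irreducible modules for $\langle U^\Gamma\rangle$. By Lemma 4.1, each conjugate of $U$ acts non-trivially on exactly one $V_i$. Let $X_i$ be generated by the conjugates which act non-trivially on $V_i$. Then $\langle U^\Gamma\rangle=X_1\times\dots\times X_r$ and $V_i=[A,X_i]$, and $\Gamma$ permutes the factors transitively.

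Arrange that $U\le X:=X_1$, and set $V:=V_1$. Thus $X$ is generated by $N_\Gamma(V)$-conjugates of $U$, and $O_p(X)=1$. The other summands lie in $C_A(U)\le A_1$, so $V+A_0=A$. Hence $H$ centralizes the other summands, and we regard $XH$ as a subgroup of $\mathrm{GL}(V)$. We distinguish four cases:

- **(A)** $k\ge2$ and $[A_1,U]=0$;
- **(B)** $k\ge2$ and $[A_1,U]\neq0$;
- **(C)** $k=1$ and $q>p$;
- **(D)** $k=1$ and $q=p$.

**Lemma 4.3.** *Suppose that $X\in\mathcal L$. Then $U$ acts non-trivially on every component of $X$. A $p$-subgroup of $X$ which is quadratic on $V$ lies in a single component.*

*Proof.* If $U$ centralizes a component $Y$, then $V$ is a direct sum of at least two isomorphic $C_X(Y)$-modules, contrary to Lemma 4.1.

If a subgroup projects non-trivially to two components, then so does one of its elements. Over $\overline{\mathbb F}_p$, such an element acts on an irreducible summand as a tensor product of two non-trivial unipotent matrices. So it has a block of size at least $3$. ∎

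**Proposition 4.4.** *In case (A), Theorem 1.2(i) holds.*

*Proof.* Here $U$ is quadratic, so $X$ is quasisimple by Proposition 2.1 and Lemma 4.3. We have $|V/C_V(U)|=q<q^k=|U|$, so Proposition 2.2 applies. By Lemma 3.5(i), $|[V,U]|=q^k\ne|V/C_V(U)|$, so $V$ is not self-dual. The modules in Proposition 2.2 which are not self-dual all appear in Theorem 1.2(i). ∎

**Proposition 4.5.** *In cases (B) and (C), we have $X\in\mathcal L$.*

*Proof.* Let $m\ge2$ be the rank of $U$, and let $u\in U^\#$. In case (B), $[V,u;3]=0$ and $\dim[V,u]\le3m/2$. So Lemma 2.4 gives
$$u\text{ centralizes every }p'\text{-subgroup of }X\text{ which it normalizes.}\tag{4.1}$$

In case (C), Lemma 3.5(iii) shows that $\ell<p$ unless $[A_1,U]=0$. Hence $\dim[V,u]\le m(p-1)$. The same lemma shows that $U$ centralizes both $[V,u;\ell]$ and $C_V(u)/[V,u;\ell]$. Powers of $u-1$ embed the factors of the series $\ker(u-1)^j$ in $C_V(u)$. So $U$ centralizes every $C_X(u)$-composition factor of $V$, that is,
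$$U\le O_p(C_X(u)).\tag{4.2}$$
In particular, $U$ centralizes every component of $C_X(u)$. A $U$-invariant $p'$-group is generated by the centralizers in it of the elements of $U^\#$, so $U$ also centralizes every such subgroup of $X$. Thus $F(X)=Z(X)$ in both cases.

Suppose that $u$ permutes components $Y_1,\dots,Y_p$ cyclically. Then $u$ acts non-trivially on a product of Sylow $2$-subgroups, so we are in case (C). The diagonal subgroup fixed by $u$ is a component of $C_X(u)$, and so is centralized by $U$. Hence $U$ permutes the $Y_i$, and some $u'\in U^\#$ normalizes, and therefore centralizes, $Y_1$. Then $Y_1$ is a component of $C_X(u')$ and $[Y_1,U]=1$, which is absurd. So $U$ normalizes every component.

Let $Y$ be a component with $[Y,U]\ne1$. It suffices to prove that $Y\in\mathcal L$ and that $U$ induces inner automorphisms on $Y$, for then $X=E(X)\in\mathcal L$. In case (C), $U$ is faithful on $Y$ by (4.2).

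Suppose that $Y\in\mathcal L$ and that $u$ induces an outer automorphism. Then $u$ is a field automorphism [GLS, Proposition 4.9.1], and so acts non-trivially on a Cartan subgroup. This contradicts (4.1). In case (C), some element of $U^\#$ induces an inner automorphism, since $\mathrm{Out}(Y)$ has cyclic Sylow $p$-subgroups. By (4.2) this gives $O_p(C_Y(u))\ne1$, which is false for a field automorphism.

We now assume that $Y\notin\mathcal L$, and aim for a contradiction. We claim that $U$ is faithful on $Y$ in case (B) too. If not, $U$ acts non-trivially on a second component, and some $u$ acts non-trivially on both. As $X$ is generated by cubic elements, the irreducible summands of $V\otimes\overline{\mathbb F}_p$ are homogeneous for $E(X)$. So $u$ preserves an irreducible $E(X)$-submodule $W\otimes W'$, where $Y$ acts on $W$ and the other components act on $W'$. There $u=u_1\otimes u_2$, with both factors unipotent and non-trivial. Since $u$ is cubic, $u_1$ is quadratic. Proposition 2.1 then gives $Y\in\mathcal L$. This proves the claim. Set $Y^*:=Y/Z(Y)$.

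*Alternating groups.* Some element of $U$ has at least two $p$-cycles, and so acts non-trivially on a $2$-subgroup of order $2^{p-1}$. This contradicts (4.1). In case (C), (4.2) says that $U$ lies in the group generated by the cycles of any $u\in U^\#$. So all elements of $U^\#$ have the same support. But then some element of $U^\#$ is trivial on a given cycle of $u$, as $m\ge2$, and this is a contradiction.

*Sporadic groups.* Apply (2.1) and Proposition 2.5(iv), with the $p$-ranks in [GLS, Table 5.6.1] and the minimal degrees in [Jan]. In case (B), only $(Y^*,p,m)=(\mathrm J_2,5,2)$ remains. Then $U$ is a Sylow subgroup, and one of its elements acts non-trivially on a subgroup $2^{1+4}$, against (4.1).

In case (C), the possibilities are $(\mathrm J_2,5,2)$, $(\mathrm{Suz},5,2)$, $(\mathrm{Co}_1,7,2)$ and $(\mathrm{Co}_1,5,3)$. In the first three, $U$ is a Sylow subgroup and contains an element with centralizer $p\times\mathrm{Alt}(j)$, where $j=5,6,7$ respectively. In the last, $O_5(C_{Y^*}(u))$ has rank at most $2$ for every $u$ of order $5$ [GLS, §5.3]. So (4.2) fails.

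*Groups of Lie type in characteristic $s\ne p$.* If $p=5$ and $Y^*$ is ${}^2F_4(2)'$ or $\mathrm{Sz}(32)$, then $m=2$ and $\alpha(u)=2$, while the minimal degrees are $26$ and $124$ [GLPSB, Proposition 2.8 and Table 1]. This contradicts (2.1). We exclude these two groups from now on.

Suppose that $s$ divides $|C_{Y^*}(u)|$. In case (C), $C:=O^{s'}(C_{Y^*}(u))$ is a commuting product of groups of Lie type in characteristic $s$ [GLS, §§4.2, 4.9]. None of them is $\mathrm{Sz}(2)$, so $O_p(C)\le Z(C)$. By (4.2), $U$ centralizes the $s$-elements of $C$.

Thus $\langle u\rangle$ in case (B), or $U$ in case (C), centralizes a non-trivial $s$-element. By the Borel–Tits theorem this group normalizes the unipotent radical of a proper parabolic subgroup, and so centralizes it. But the centralizer in $\mathrm{Aut}(Y^*)$ of such a radical is an $s$-group [GLS, §3.1]. Hence $s$ does not divide $|C_{Y^*}(u)|$.

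It follows that $U$ consists of inner-diagonal automorphisms. Moreover, in the adjoint algebraic group $\mathbf Y$, the group $C_{\mathbf Y}(u)^\circ$ is a torus for every $u\in U^\#$. A non-cyclic subgroup of a torus meets the kernel of any root non-trivially, so $U\cap C_{\mathbf Y}(u)^\circ=\langle u\rangle$. The component group of $C_{\mathbf Y}(u)$ embeds in the fundamental group of $\mathbf Y$. Therefore $m=2$ and $\mathbf Y=\mathrm{PGL}_n$ with $p\mid n$. Since $u$ is regular of order $p$, we have $n=p$.

So $Y^*$ is $\mathrm{PSL}_p(q_0)$ or $\mathrm{PSU}_p(q_0)$. Preimages of two generators of $U$ have as commutator a scalar of order $p$, so $q_0\ge p-1\ge4$. The minimal degree of $Y$ is then at least $3\cdot4^{p-2}$ [KL, Table 5.3.A]. This exceeds the bound $2(p-1)(p+1)$ given by (2.1), a final contradiction. ∎

We shall use the following condition.

> **(N)** Every $H$-invariant $p$-subgroup $R$ of $N_X(U)$ satisfies $[R,H]\le U$.

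It holds in case (B), by Proposition 3.6(i).

**Proposition 4.6.** *Suppose that (B) or (C) holds, together with (N). Then $N_X(U)$ is a parabolic subgroup of $X$ with unipotent radical $U$.*

*Proof.* The weights $0,1,\dots,\ell$ are distinct, except that $1$ and $p$ coincide in case (C) when $\ell=p$.

We claim that an element $x\in C_X(H)$ which normalizes every $A_i$ also normalizes $U$. The group $T:=\langle U,U^x\rangle$ is $H$-invariant and stabilizes the series $0\le A_0<\dots<A_\ell$. So it is a $p$-group of class at most $\ell$.

If $\ell<p$, then $C_T(H)$ preserves each $A(i)$, and is therefore trivial. Suppose that $\ell=p$, and write $q=p^f$ with $f\ge2$. The weights on the $j$th lower central factor of $T$ have the form $-(p^{a_1}+\dots+p^{a_j})$. A positive multiple of $q-1$ is not a sum of fewer than $f(p-1)$ powers of $p$, and $j\le p<f(p-1)$. So again $C_T(H)=1$. By (N), $N_T(U)=[N_T(U),H]\le U$. Hence $T=U$, as claimed.

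Let $X_0:=O^{p'}(C_X(H))$. By Lemma 2.6(ii), $X_0$ is perfect and $O_p(X_0)=1$. We show that $X_0$ normalizes every $A_i$. This is clear if $\ell<p$.

If $\ell=p$, then $X_0$ centralizes $A(i)$ for $2\le i<p$, and acts on $A(1)\oplus A(p)$ as a perfect subgroup of $\mathrm{SL}_2(K)$. If this subgroup is non-trivial, then some $x\in X_0$ acts there as $-1$. By the claim, $x$ normalizes $U$. As $x$ centralizes $A_3/A_2$ and $A_2/A_1$, Theorem 1.4(iii) shows that it centralizes $U$, and then $A_1/A_0$. This is a contradiction, so $X_0$ centralizes $A(1)\oplus A(p)$.

Thus $X_0\le N_X(U)$. Let $R:=O_p(N_X(U))$. Then $R=UC_R(H)$ by (N), and $C_R(H)=R\cap X_0\le O_p(X_0)=1$. So $R=U$, and Lemma 2.6(i) applies. ∎

## 5. The cubic case

**Proposition 5.1.** *In case (B), Theorem 1.2(i) holds.*

*Proof.* Let $\mathbf G$ and $F$ be as in Section 2. By Proposition 4.6, $U=\mathbf R^F$, where $\mathbf R$ is the unipotent radical of an $F$-stable parabolic subgroup $\mathbf R\mathbf L$. Choose simple roots so that $\mathbf R$ is generated by negative root groups, and let $I$ be the set of simple roots outside $\mathbf L$. The group $U$ is abelian and acts non-trivially on every component. So $I$ contains exactly one root from each simple factor of $\mathbf G$, and this root has coefficient $1$ in the highest root. The map $F$ permutes $I$.

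The module $V\otimes\overline{\mathbb F}_p$ is the sum of the $F$-conjugates of a restricted irreducible module $W$, of highest weight $\omega$ say. Let $W_j$ be the sum of the weight spaces of those weights $\mu$ for which the coefficients of $I$ in $\omega-\mu$ add up to $j$.

By Curtis's theorem, $W$ is irreducible for the Lie algebra, so $W_{j+1}=\mathrm{Lie}(\mathbf R)W_j$. Each $u\in U$ acts as $1+x_u$ plus terms which raise $j$ by at least $2$, and the elements $x_u$ span $\mathrm{Lie}(\mathbf R)$. Hence
$$[W,U;j]=\bigoplus_{i\ge j}W_i .\tag{5.1}$$

By Smith's theorem [GLS, Theorem 2.8.11], $N_X(U)$ is irreducible on $V/[V,U]$. Therefore $V/[V,U]\cong A/A_1$. Since $N_X(U)$ normalizes $UH$, it acts on this space through the soluble group $\Gamma\mathrm L_1(K)$. So the perfect group $O^{p'}(\mathbf L^F)$ acts trivially. It follows that $\dim W_0=1$ and
$$\omega=\sum_{i\in I}m_i\omega_i .$$
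It also follows that $W$ has exactly $f$ conjugates, where $q=p^f$.

The lowest weight of $W$ lies in $W_j$ for $j=\sum m_i\rho_i$, where $\rho_i=\langle\omega_i-w_0\omega_i,\omega_i^\vee\rangle$ is as follows.

| Type and node | $A_{n-1}$, $i$ | $B_n$ or $D_n$, $1$ | $C_n$, $n$ | $D_n$, $n-1$ or $n$ | $E_6$, $1$ or $6$ | $E_7$, $7$ |
|---|---|---|---|---|---|---|
| $\rho_i$ | $\min(i,n-i)$ | $2$ | $n$ | $\lfloor n/2\rfloor$ | $2$ | $3$ |

As $[V,U;3]=0$, equation (5.1) gives $\sum m_i\rho_i\le2$.

Suppose that only one simple factor of $\mathbf G$ acts non-trivially on $W$. Then $X$ is quasisimple and defined over $\mathbb F_q$. The table shows that $W$ is a natural module of type $A$, its symmetric or exterior square, a natural orthogonal module, a half-spin module for $D_5$, or a $27$-dimensional module for $E_6$. Since $F$ preserves $I$, the group $X$ can be twisted only in the orthogonal case. So Theorem 1.2(i) holds.

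Otherwise $W$ is the tensor product of natural modules for two factors $\mathrm{SL}_m$ and $\mathrm{SL}_n$, and $\dim W_1=m+n-2$. By Lemma 3.5(i) and (5.1),
$$|U|=|A_1/A_0|=|[V,U]/[V,U,U]|=q^{m+n-2}.$$
If the two factors lie in different $F$-orbits, of lengths $f_1$ and $f_2$, then $f=\mathrm{lcm}(f_1,f_2)$ and $|U|=p^{f_1(m-1)+f_2(n-1)}$. Hence $f_1=f_2=f$, and (i)(b) holds. If they lie in one orbit, of length $f_1$, then $m=n$ and $|U|=p^{f_1(n-1)}$. Hence $f_1=2f$, the two factors are interchanged by $F^f$, and (i)(d) holds. ∎

## 6. The $\mathrm{SL}_2(q)$ case

In this section we assume that (C) holds. By Proposition 4.5, $X\in\mathcal L$.

**Proposition 6.1.** *If (N) holds, then $(X,V)$ is $\mathrm{SL}_2(q)$ on $V_i(q)$, for some $1\le i\le p-1$.*

*Proof.* By Proposition 4.6 and Lemma 4.3, $U$ is a unipotent radical which meets every component non-trivially. Applying (4.2) to an element of $U^\#$ lying in one component, we see that $X$ is quasisimple. By Lemma 3.5(iii), $N_X(U)/C_X(U)$ is soluble, and $C_X(U)=UZ(X)$. So the parabolic subgroup $N_X(U)$ is soluble, and is a Borel subgroup. Thus $U$ is an abelian Sylow subgroup, and $X$ is a quotient of $\mathrm{SL}_2(q)$.

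The space $V/[V,U]$ has dimension $1$ over $\mathrm{End}_X(V)\subseteq\mathbb F_q$, and maps onto $A/A_{\ell-1}$. Hence $\mathrm{End}_X(V)=\mathbb F_q$. By Steinberg's theorem, $V$ is a tensor product of $j$ Galois twists of non-trivial modules $V_i(q)$, with $i\le p-1$. Then $C_{V/C_V(U)}(U)$ has order at least $q^j$. By Theorem 1.4 it has order $q$, so $j=1$. ∎

**Proposition 6.2.** *If (N) fails, then Theorem 1.2(i) holds.*

*Proof.* By Proposition 3.6(ii), we have $\ell<p$, and there is a $p$-subgroup $R=[R,H]$ of $C_X(U)$ with $c(R)\ne0$. Replace $R$ by a minimal $H$-invariant subgroup with $c(R)\neq0$. As $K(\ell+1)$ is irreducible and non-trivial, we have $R=[R,H]$ and $R/\Phi(R)\cong K(\ell+1)$. In particular, $|R|\ge q$.

We claim that $[V,R]=A(1)$. Refine the series $V\cap A_1<V\cap A_2<\dots<V$ to an $RH$-composition series. Its factors are $K(1),\dots,K(\ell)$, once each, together with trivial modules.

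Suppose that $R$ acts non-trivially on a section of $V$. Then $K(\ell+1)$ is a constituent of $\mathrm{Hom}_{\mathbb F_p}(W',W'')$ for two composition factors of that section, with $W'$ above $W''$. Let $i,j\in\{0,\dots,\ell\}$ be the weights of $W'$ and $W''$. Then $j\le1$ or $j<i$, and for some $a,b$,
$$jp^b\equiv\ell+1+ip^a\pmod{q-1}.$$
We compare digits in base $p$, regarding exponents cyclically. The left side has at most one non-zero digit.

- If $\ell+1<p$, this forces $i=0$ or $a=0$. So $jp^b=\ell+1+i\le2p-3$. As $j\le\ell$, we get $j=1$.
- If $\ell+1=p$, it forces $i=0$ or $a=1$. So $j=1$, or $j=i+1\ge2$, and the latter is excluded.

Thus $j=1$ in all cases. It follows that $R$ centralizes the first term of the series which contains $A(1)$. It therefore also centralizes $V/A(1)$. This proves the claim.

Since $R$ centralizes $U$, the space $A(1)$ is $U$-invariant. Hence $[A_1,U]\le A(1)\cap A_0=0$. The group $R$ is quadratic, so lies in one component by Lemma 4.3. Any other component $Y$ normalizes $[V,R]$, which $U$ centralizes. Then $Y=[Y,U]$ centralizes $[V,R]$, which is impossible as $C_V(Y)=0$. So $X$ is quasisimple.

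Now $|[V,R]|=q\le|R|$, so $R$ is an offender on the dual of $V$. By Proposition 2.2, it remains to exclude the natural symplectic and unitary modules and the spin module for $\mathrm{Spin}_7$. In the first and last cases $X$ contains the scalar $-1$, contrary to Proposition 3.6(ii).

Suppose that $V$ is a natural unitary module, and let $E:=\mathrm{End}_X(V)$. The trace of the Hermitian form is a non-degenerate $X$-invariant $\mathbb F_p$-form with $(\varepsilon v,w)=(v,\bar\varepsilon w)$ for $\varepsilon\in E$. Fix $u_1,\dots,u_{\ell-1}\in U^\#$. As $[V,U;\ell]=0$, we may define
$$\psi(v,w):=([v,u_1,\dots,u_{\ell-1}],w)=\pm(v,[w,u_1,\dots,u_{\ell-1}]).$$
By Lemma 3.5(i), the first commutator depends only on the product of $v+A_{\ell-1},u_1,\dots,u_{\ell-1}$ in $K$, and similarly for the second. So $\psi$ is a non-zero form on $A/A_{\ell-1}$. It satisfies $\psi(\kappa v,w)=\psi(v,\kappa w)$ for $\kappa\in K$, since both sides result from replacing $u_1$ by $\kappa u_1$.

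The field $E$ commutes with $U$, and so acts on $A/A_{\ell-1}$ through a subfield of $K$. Hence $\psi(v,(\varepsilon-\bar\varepsilon)w)=0$ for all $\varepsilon\in E$. This is absurd. ∎

## 7. The case of a single Jordan block

In this section we assume that (D) holds. Let $U=\langle\tau\rangle$. Set $\delta:=1$ if $[A_1,U]=0$, and $\delta:=0$ otherwise. By Theorem 1.4, $\tau$ has exactly one non-trivial Jordan block on $V$, of size $d=\ell+1-\delta$. In particular, $V$ is absolutely irreducible.

The group $H$ has weight $\delta$ on $[V,\tau;d-1]$, weight $\ell$ on $V/([V,\tau]+C_V(\tau))$, and weight $0$ on $C_V(\tau)/[V,\tau;d-1]$. The involution $t$ inverts $\tau$, and
$$\dim[V,t]=\lceil\ell/2\rceil\le(p+1)/2.\tag{7.1}$$
If $p^2$ does not divide $|X|$, then Theorem 1.2(vi) holds. So we assume that $p^2$ divides $|X|$. We refer to the conjugates of $\tau$ which generate $X$ as the *generators*.

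**Lemma 7.1.** *Suppose that $V$ is self-dual. Then $h(\lambda)$ is a similarity of the $X$-invariant form, with multiplier $\lambda^{\delta+\ell}$. If $\dim V>d$, then the form is symmetric and $\dim[V,t]=(p-1)/2$.*

*Proof.* The form is unique up to a scalar, so $H$ acts by similarities. It pairs the bottom of the block with the top, which gives the multiplier.

If $\dim V>d$, then $C_V(\tau)/[V,\tau;d-1]$ is a non-zero non-degenerate space of weight $0$. Hence $p-1$ divides $\delta+\ell$, and $(\delta,\ell)$ is $(0,p-1)$ or $(1,p-2)$. In both cases $\lceil\ell/2\rceil=(p-1)/2$ and $d$ is odd. In a symplectic group, odd block sizes occur with even multiplicity. So the form is symmetric. ∎

**Proposition 7.2.** *Either (i)(b) or (iii) of Theorem 1.2 holds, or $X$ has an absolutely irreducible quasisimple normal subgroup $Y$, on which it induces inner or inner-diagonal automorphisms.*

*Proof.* Set $W:=V\otimes\overline{\mathbb F}_p$. Suppose first that $X$ is imprimitive on $W$. Some generator moves a summand. Since it has only one non-trivial block, the summands are lines, say $n$ in number, and every generator induces a $p$-cycle on them. The kernel $R$ of the permutation action is a $p'$-group, so $n\ge2p$. A transitive group generated by $p$-cycles is primitive, and Jordan's theorem gives $X/R=\mathrm{Alt}(n)$.

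Let $\mu$ be the group of scalars induced on a line by its stabilizer, and let $e:=|\mu|$. Then $e>1$, and we may take $X\le\mu\wr\mathrm{Alt}(n)$. As $\mathrm{Alt}(n-1)$ is perfect, $R$ induces all of $\mu$ on each line. Let $\mu_0$ be generated by the ratios of the diagonal entries of elements of $R$.

If $\mu_0<\mu$, then reducing entries modulo $\mu_0$ gives a central extension of $\mathrm{Alt}(n)$ by $\mu/\mu_0$. This is generated by $p$-elements, so is $2\cdot\mathrm{Alt}(n)$. But its subgroup $2\cdot\mathrm{Alt}(n-1)$ has no non-trivial linear character. Hence $\mu_0=\mu$.

Commuting an element $\mathrm{diag}(x_i)$ of $R$ with $(1\,2)(3\,4)$ and then with $(1\,5\,6)$ gives a diagonal matrix whose only entries other than $1$ are $(x_1/x_2)^{\pm1}$. It follows that $R$ contains all diagonal matrices over $\mu$ of determinant $1$. Since $\mathrm{diag}(x,x,x^{-2},1,\dots,1)$ has its characteristic polynomial over $\mathbb F_p$, we have $e\mid p-1$. Thus (iii) holds.

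Now let $X$ be primitive on $W$, and let $Y$ be a minimal non-central normal subgroup. Then $W=W'\otimes W''$, where $Y$ is irreducible on $W'$ and scalar on $W''$. We use the following fact: a tensor product of two unipotent matrices, each of size at least $2$, has exactly one non-trivial block only when both are $J_2$.

So if $\dim W''>1$, then both factors have dimension $2$. By Dickson's theorem, $X=\mathrm{SL}_2(p^a)\circ\mathrm{SL}_2(p^b)$. As $W$ is defined over $\mathbb F_p$, we have $a=b=1$, and (i)(b) holds. We may therefore assume that $Y$ is irreducible.

Suppose that $Y$ is an $s$-group. Then it is extraspecial modulo scalars, $\dim V=s^a$, and $X/YZ(X)$ embeds in $\mathrm{Sp}_{2a}(s)$. If $C_Y(\tau)\not\le Z(Y)$, then $C_Y(\tau)$ is non-abelian, and $W$ is a sum of at least two isomorphic $\langle\tau\rangle$-modules. So $\tau$ is fixed-point-free on $Y/Z(Y)$, and Lemma 2.4 gives $s^a=p\pm1$. Then $s=2$, and $p^2$ does not divide $|\mathrm{Sp}_{2a}(2)|$. This is a contradiction.

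So $Y$ is a product of components, which $X$ permutes transitively. A generator which moves a component has at least $(2^p-2)/p>1$ blocks of size $p$. Hence $Y$ is quasisimple. The outer automorphism group of $Y$, taken modulo diagonal automorphisms, has a derived subgroup of order prime to $p$. Since $U=[U,H]$, the generators induce inner or inner-diagonal automorphisms. ∎

**Proposition 7.3.** *If $Y$ is as in Proposition 7.2 and $Y\notin\mathcal L$, then (iv) or (v) of Theorem 1.2 holds.*

*Proof.* Suppose that $X$ has cyclic Sylow $p$-subgroups. Then $\tau=x^p$ for some $x$. A block of $x$ of size $b>p$ gives $\min(b-p,p)$ non-trivial blocks of $\tau$. So $\tau$ is a transvection, contrary to Proposition 2.1. Thus the Sylow $p$-subgroups are not cyclic. Set $Y^*:=Y/Z(Y)$. By (2.1) and (7.1),
$$\dim V\le\alpha(t)(p+1)/2.\tag{7.2}$$

*Sporadic groups.* Applying (2.1) to $\tau$ gives $\dim V\le2(p-1)$, or $\dim V\le3(p-1)$ for the Monster. By [Jan], only the $6$-dimensional module for $2\cdot\mathrm J_2$ with $p=5$ remains. This module is symplectic, contrary to Lemma 7.1.

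*Alternating groups.* Here $Y^*=\mathrm{Alt}(n)$ with $n\ge2p$. As $t$ inverts $\tau$, it induces a product of at least two disjoint transpositions, say $(1\,2)(3\,4)\cdots$.

If $Z(Y)\ne1$, then a lift of $(1\,3)(2\,4)$ conjugates $t$ to $-t$. So $\dim V=2\dim[V,t]\le p+1$. But faithful irreducible modules for $2\cdot\mathrm{Alt}(n)$ have dimension at least $2^{\lfloor(n-3)/2\rfloor}\ge2^{p-2}>p+1$ [KT]. Hence $Z(Y)=1$.

Now (7.2) gives $\dim V\le n(p+1)/4$. If $n\ge15$, then $V$ lies under an irreducible $\mathrm{Sym}(n)$-module of dimension at most $n(n+2)/4\le n(n-5)/2$. So $V$ is the heart, by James's theorem [KL, Proposition 5.3.5]. If $n\le14$, the same conclusion follows from [HM]. Thus (iv) holds.

*Groups of Lie type over $\mathbb F_{q_0}$, with $p\nmid q_0$.* As the Sylow subgroups are not cyclic, $p$ divides a repeated cyclotomic factor of the order polynomial [GLS, §4.10]. The following table gives the resulting restriction on $p$, together with the Landazuri–Seitz bound [KL, Table 5.3.A]. Among the groups with non-cyclic Sylow $p$-subgroups, the only exceptions to the stated bounds are $\Omega_8^+(2)$, $G_2(4)$ and $F_4(2)$. For $F_4(2)$ the bound is $44$.

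| $Y^*$ | Restriction on $p$ | $\dim V$ is at least |
|---|---|---|
| $\mathrm{PSL}_n$, $n\ge3$ | $p\mid q_0^j-1$, $j\le n/2$ | $q_0^{n-1}-1$ |
| $\mathrm{PSU}_n$ | $p\mid q_0^j-(-1)^j$, $j\le n/2$ | $(q_0^n-q_0)/(q_0+1)$ |
| $\mathrm{PSp}_{2n}$, $q_0$ odd | $p\mid q_0^j\pm1$, $j\le n/2$ | $(q_0^n-1)/2$ |
| $\mathrm{Sp}_{2n}$, $q_0$ even | $p\mid q_0^j\pm1$, $j\le n/2$ | $q_0^{n-1}(q_0^{n-1}-1)(q_0-1)/2$ |
| $\Omega_{2n+1}$, $\mathrm P\Omega^\pm_{2n}$ | $p\mid q_0^j\pm1$, $j\le n/2$ | $(q_0^{n-1}+1)(q_0^{n-2}-1)$ |
| $G_2$ | $p\mid q_0^2-1$ | $q_0(q_0^2-1)$ |
| ${}^3D_4$ | $p\mid q_0^6-1$ | $q_0^3(q_0^2-1)$ |
| ${}^2F_4$ | $p\mid q_0^4-1$ | $q_0^4(q_0-1)$ |
| $F_4$, $E_6$, ${}^2E_6$ | $p\le q_0^2+q_0+1$ | $q_0^6(q_0^2-1)$ |
| $E_7$, $E_8$ | $p<q_0^5$ | $q_0^{15}(q_0^2-1)$ |

Comparison with (7.2) and Proposition 2.5 leaves six groups. We list them below, with the irreducible modules which satisfy (7.2), taken from [HM].

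| $Y^*$ | $p$ | Bound (7.2) | Modules |
|---|---|---|---|
| $\mathrm{PSU}_3(4)$ | 5 | 21 | dimension 12, symplectic |
| $G_2(4)$ | 5 | 18 | dimension 12, symplectic |
| ${}^2F_4(2)'$ | 5 | 24 | none |
| $\mathrm{Sp}_4(4)$ | 5 | 21 | dimension 18, orthogonal |
| ${}^3D_4(2)$ | 7 | 32 | dimension 26, orthogonal |
| $\Omega_8^+(2)$ | 5 | 27 | dimension 8, for $2\cdot\Omega_8^+(2)$ |

In each case $X=Y$. Lemma 7.1 excludes the symplectic modules. For $\mathrm{Sp}_4(4)$ and ${}^3D_4(2)$, it improves the bound to $7\cdot2<18$ and $8\cdot3<26$ respectively. So (v) holds. ∎

**Proposition 7.4.** *If $Y$ is as in Proposition 7.2 and $Y\in\mathcal L$, then Theorem 1.2(i) holds.*

*Proof.* Here $X=Y$. Apply Steinberg's tensor product theorem. If there is more than one factor, then there are two, each of dimension $2$. Since $V$ is defined over $\mathbb F_p$, we obtain (i)(d) with $n=2$ and $q=p$.

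Otherwise $X$ is defined over $\mathbb F_p$, and $V$ is restricted, with highest weight fixed by any twisting graph automorphism. By Proposition 2.3, either (i) holds, or $V$ is the natural module for $\mathrm{Sp}_{2n}(p)$ with $n\ge2$, the spin module for $\mathrm{Spin}_7(p)$, or the $7$-dimensional module for $G_2(p)$. In these three cases $\tau$ is regular, where for $\mathrm{Sp}_{2n}(p)$ we use Lemma 7.1.

So $\tau$ lies in a unique Sylow $p$-subgroup $T$ of $X$, and $H$ normalizes $T$. The involution $t$ preserves the images of the simple root groups in $T/\Phi(T)$. It inverts $\tau$, which has a non-zero coordinate in each of them. Hence $t$ inverts $T/\Phi(T)$. The highest root has odd height, so $t$ also inverts $R:=Z(T)$.

Thus $R=[R,H]$ and $R\not\le U$. By Proposition 3.6(ii), $XH$ contains no non-trivial scalar on $V$. This excludes $\mathrm{Sp}_{2n}(p)$ and $\mathrm{Spin}_7(p)$.

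Let $X=G_2(p)$. Then $p\ge7$ and $d=7$. As $\mathrm{Out}(X)=1$ and $XH$ contains no non-trivial scalars, we have $H\le X\le\mathrm{SO}(V)$. By Lemma 7.1, $p-1$ divides $\delta+\ell$, where $(\delta,\ell)$ is $(1,7)$ or $(0,6)$. So $p=7$ and $\ell=6$. But then $\det h(\lambda)=\lambda^{21}$ is not identically $1$, a contradiction. ∎

*Proof of Theorem 1.2.* The decomposition is given in Notation 4.2. Cases (A) and (B) are covered by Propositions 4.4 and 5.1, case (C) by Propositions 6.1 and 6.2, and case (D) by Propositions 7.2–7.4. The converse is proved in Appendix A. ∎

*Proof of Corollary 1.3.* Let $\mathcal F$ realize $(\Gamma,A)$. If $A$ is weakly closed, then the normal subgroup in Theorem 1.2 is generated by $p$-elements, and so equals $O^{p'}(\Gamma)$. The result follows.

Otherwise, [Ol, Proposition 2.2(a)] gives an $\mathcal F$-conjugate $A'\ne A$ with $[A,A']\le A\cap A'$. Then $\mathrm{Aut}_{A'}(A)\cong A'/(A\cap A')$ is an offender on $A$, and Proposition 2.2 applies. ∎

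## Appendix A. Realizations of the pairs in Theorem 1.2

In the table, $q_0$ is a prime of multiplicative order $e$ modulo $p$ such that $q_0^e\not\equiv1\pmod{p^2}$. In case (iv) we take $e=1$.

| Case | Fusion system | $A$ |
|---|---|---|
| (i)(a) | $\mathrm{PSL}_{n+1}(q)$ | abelian unipotent radical |
| (i)(b) | $\mathrm{PSL}_{m+n}(q)$ | abelian unipotent radical |
| (i)(c) | $\mathrm{PSp}_{2n}(q)$, $\mathrm P\Omega^+_{2n}(q)$ | abelian unipotent radical |
| (i)(d) | $\mathrm{PSU}_{2n}(q)$ | abelian unipotent radical |
| (i)(e) | $\mathrm P\Omega^\epsilon_{n+2}(q)$ | abelian unipotent radical |
| (i)(f), (g) | $E_6(q)$, $E_7(q)$ | abelian unipotent radical |
| (ii) | Clelland–Parker systems [CP] | $V_i(q)$ |
| (iii) | $\mathrm{GL}_{en}(q_0)$ | $p$-part of the torus $(q_0^e-1)^n$ |
| (iv) | $\mathrm{PSL}_n(q_0)$ | $p$-part of the split torus |
| (v) | $E_8(11)$ | $5$-part of the split torus |

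In case (i), the radical is self-centralizing and weakly closed in a Sylow $p$-subgroup, and its automizer is induced by the Levi subgroup. It is not normal in the fusion system, since one of its root subgroups is conjugate to a positive root subgroup of the Levi subgroup.

In case (ii), $V_i(q)$ is the unique abelian subgroup of maximal order in $S$, and there is an essential subgroup which does not contain it [CP].

In cases (iii)–(v), $A$ is the unique elementary abelian subgroup of maximal rank in $S$ [GLS, Theorem 4.10.2]. It is self-centralizing in $S$, with automizer $C_e\wr\mathrm{Sym}(n)$, $\mathrm{Sym}(n)$ or $W(E_8)$ respectively. An element of $S\setminus A$ which permutes $p$ coordinates cyclically is conjugate into $A$. So $A$ is not normal in the fusion system.
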